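\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\una}{\mathit{una}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Guarantees and Prices without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent's \textit{Unanimity} utility is what she can claim when everybody has
her preferences. It is the best fair share when preferences are convex, and is
in general infeasible when they are not. We measure exactly how infeasible. If
$n\geq 2$ agents with arbitrary monotone preferences divide $K$ commodities, the
Unanimity utility computed for $N$ agents can be guaranteed to all if and only
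if $N\geq n+K-1$.

This follows from a sharp equilibrium theorem. Every exchange economy with
continuous, strictly increasing utilities, however non convex, has prices and
optimal demands at which the excess demand for each good is at most $K-1$ times
the largest individual endowment of that good. The constant cannot be lowered,
for any $n$ and $K$. Per capita, the preference-free bound of order $\sqrt{K/n}$
due to Anderson, Khan, Rashid and Geller becomes $(K-1)/n$.

For a cake, let each agent have her own $k$ regions, her own measure on each,
and any monotone utility for the $k$ amounts she receives. Then the Unanimity
utility for $n+2k^{2}$ agents is a guarantee, for all $n$.
\end{abstract}

\section{Introduction and the punchline}

A group owns some resources in common. What can be promised to one member before
anything is known about the others? Bogomolnaia and Moulin (\cite{BM26})
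organise the answers around the Unanimity benchmark, the outcome for an agent
surrounded by copies of herself. No guarantee exceeds it, so when it is feasible
the question is settled. This is the case for additive utilities over a cake,
for convex preferences over commodities, and for the submodular commons of
\cite{BM26}.

The same paper (Section 1.2) singles out two standard models in which the
benchmark is infeasible and tight guarantees are almost unexplored: commodities
with non convex preferences, and a cake with non additive utilities. Any set-up
cost, minimal useful quantity or indivisibility can put us in one of them. They
are our subject. There is no money, and only ordinal preferences matter.

\paragraph{Phantom agents}

Write $\una_{N}(u)$ for the utility an agent obtains by cutting the resources in
$N$ shares and taking the worst one. With $n$ real agents and $N>n$, she is
setting aside $N-n$ shares for owners who do not exist. We ask how many such
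phantoms are needed to make the claims of the real agents compatible.

One might expect the answer to grow with $n$, or with the size of the
non convexities. The Shapley--Folkman theorem confines the trouble to a few
agents, but one of them may insist on the entire stock of some good.

\paragraph{The punchlines}

With $K$ commodities the answer is exactly $K-1$, whatever the number of agents.
So $\una_{n+K-1}$ is a guarantee, while no guarantee gives any agent more than
$\una_{n}$.

The proof takes the phantoms literally. Each one enters the market with the
income of a real agent and spends it on a single good. A real agent's demand for
a good can jump by a large amount only when that good is cheap, and then its
phantom holds a large stock. These stocks absorb the jumps.

The argument is not specific to equal shares. It gives the optimal
preference-free bound on excess demand in non convex exchange economies. The
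bound does not depend on $n$, whereas the best one known to us grows like
$\sqrt{n}$.

A cake has infinitely many commodities, and different agents may cut it into
regions in unrelated ways. Still, the number of phantoms is bounded in terms of
the complexity of a \textit{single} agent's utility.

\subsection{Overview of the results and examples}

Section 2 shows that $K-2$ phantoms are too few, and solves the case of two
goods by hand. Section 3 has the definitions and a rounding lemma.

Theorem 4.1 is a context-free existence result, stated for arbitrary demand
correspondences. Its application to exchange economies is Theorem 4.2, which is
sharp by Example 4.1.

Theorem 5.1 establishes the threshold $n+K-1$. Each agent reports one partition,
and compatible shares are found in polynomial time. The guarantee is also
implemented by an envy-free competitive allocation (Proposition 5.1). For bads
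the number of shares becomes $n-K+1$ (Proposition 5.2).

In Section 6 the parameter is the number $k$ of things one agent cares about. If
these are commodities, $k$ phantoms suffice (Proposition 6.1). If they are
personal regions of a cake, $2k^{2}$ suffice (Theorem 6.1); here our lower bound
is only $k-1$. Section 7 lists open questions and Section 8 contains the longer
proofs.

\subsection{Related literature}

\paragraph{Sharing private commodities}

The benchmark $\una_{N}$ is also called the 1-out-of-$N$ maximin share. Taking
$N>n$ is an idea of Budish (\cite{Bu}), who reaches $N=n+1$ at an allocation
that may exceed the supply. Exactly feasible results have mostly concerned
additive utilities over indivisible goods (\cite{HS}, \cite{HSS}); Ezra and
Garbuz (\cite{EG}) obtain $N=n+O(\sqrt{n\log n})$ in that model, with no
restriction on the number of goods.

For general preferences, \cite{BM23} shows that $\una_{n}$ is infeasible and
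develops the minMax and Bid \& Choose guarantees. Scaling the utility down does
not repair $\una_{n}$: even with utilities additive across divisible goods, no
more than the fraction $\frac{1}{n}$ of it can be guaranteed (\cite{AHLZ}).
Quantile shares (\cite{BFHN}, \cite{JMR}) are a different ordinal benchmark for
indivisible goods.

\paragraph{Markets without convexity}

Starr (\cite{St}) obtains approximate equilibria by convexifying the economy and
rounding. His error depends on the size of the non convexities. The sharper
bounds in \cite{BR} and \cite{NV} also depend on the sets being rounded. See
\cite{Di} for an early treatment of indivisible goods, and \cite{MW} for the use
of a markup to restore feasibility in quasilinear markets.

Anderson (\cite{An}) bounds the \textit{market value} of excess demand
independently of preferences and of $n$, and deduces the existence of
allocations close to demand. A bound on value leaves the excess demand for cheap
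goods uncontrolled. The closest results to Theorem 4.2 are those of Anderson,
Khan and Rashid (\cite{AKR}) and Geller (\cite{Ge}). They bound the total
positive excess demand in physical units, independently of preferences, by a
quantity of order $\sqrt{Kn}$ individual endowments in Geller's version.

\paragraph{Mathematical literature}

Lemma 3.2 is a variant of the rounding theorems of Beck and Fiala (\cite{BF})
and Karp et al.\ (\cite{KL}). Protecting one coordinate by making it the
objective is standard in iterative rounding (\cite{LRS}), and such methods are
applied to equilibrium in \cite{NV}. What we add is a reserve of each good
inversely proportional to its price. The randomised budgets behind Proposition
5.1 $ii)$ follow \cite{Bu} and \cite{NTV}.

Lemma 6.1 is a matrix selection theorem in the family of \cite{MSS}, whose
higher rank form (\cite{Br}) would require $N=n+2\sqrt{nk}+k$. Our $N=n+2k^{2}$
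removes the term in $\sqrt{n}$. The proof uses a barrier, as in \cite{BSS}, and
ends with the random choice used by Cassels (\cite{Ca}).

\section{Example 2.1}

Ann and Bob share one unit of each of two goods. Ann's utility is
$\max \{z_{1},z_{2}\}$ and Bob's is $\min \{z_{1},z_{2}\}$. Their Unanimity
utilities $\una_{2}$ are $1$ and $\frac{1}{2}$. These are incompatible, because
Ann must take a whole good and Bob is then left with utility $0$. With one
phantom the claims fall to $\frac{1}{2}$ and $\frac{1}{3}$, which are
compatible. The obstruction generalises.

\head{Lemma 2.1} \textit{With $n\geq 2$ agents and $K$ goods, $\una_{n+K-2}$ is
not a guarantee.}

\head{Proof} There is one unit of each good. The first $n-1$ agents have utility
$\max \{(n-1)z_{1},z_{2},\ldots ,z_{K}\}$. They can form $n+K-2$ shares worth
$1$, by cutting good $1$ in $n-1$ equal parts and leaving the other goods whole.
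Agent $n$ has utility $\min_{\ell }z_{\ell }$, so her claim is positive and she
needs some of every good. Then nobody gets a whole good, the first $n-1$ agents
need $\frac{1}{n-1}$ of good $1$ each, and none of it is left for agent $n$.
$\blacksquare $\medskip

For two goods it is easy to see why one more share is enough. Let each agent cut
the bundle $(1,1)$ in $n+1$ shares. At the price $(t,1-t)$ she selects a
cheapest one, which costs at most $\frac{1}{n+1}$. As $t$ moves from $0$ to $1$
we update the selections one agent at a time, at prices where the old and new
shares are both cheapest.

Suppose that all these selections are infeasible. The first overdemands only
good $1$ and the last only good $2$. So some selection overdemanding good $1$ is
followed by one overdemanding good $2$. Together the two use $n+1$ shares, whose
sum exceeds $(1,1)$ in both coordinates. But at the switching price this sum
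costs at most $1$, a contradiction.

\section{Guarantees: definition and general properties}

Agents are indexed by $i\in [n]$ and goods by $\ell \in [K]$. Vector
inequalities are coordinatewise, $z_{+}$ is the positive part of $z$, and
$\one =(1,\ldots ,1)$. The common property is $\omega \gg 0$ in $\R^{K}$. An
$N$\textit{-partition} is a list of $N$ shares in $\R_{+}^{K}$ with sum
$\omega $. An \textit{allocation} is a list of $n$ bundles $z_{i}\geq 0$ with
$\sum_{i}z_{i}\leq \omega $. We write $\mathcal{U}$ for the set of continuous,
weakly increasing utilities on $[0,\omega ]$. In this domain the leftover goods
can be handed to anyone without harm.

\head{Definition 3.1} \textit{A function $g:\mathcal{U}\rightarrow \R$ is a
guarantee if for every profile $(u_{i})\in \mathcal{U}^{n}$ some allocation
satisfies $u_{i}(z_{i})\geq g(u_{i})$ for all $i$. It is tight if no other
guarantee is everywhere at least as large.}

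\head{Definition 3.2} \textit{The Unanimity utility for $N$ agents is
$\una_{N}(u)=\max \min_{j}u(a^{j})$, the maximum being over all $N$-partitions
$(a^{1},\ldots ,a^{N})$.}

\head{Lemma 3.1} $i)$ \textit{$\una_{N}$ decreases weakly in $N$.} $ii)$
\textit{Every guarantee satisfies $g\leq \una_{n}$.} $iii)$ \textit{Every
guarantee lies below a tight one.}

\head{Proof} For $i)$ merge two shares, and for $ii)$ use a unanimous profile.
For $iii)$ fix a chain of guarantees and a profile. The sets of allocations
meeting these guarantees are non empty, compact and nested, so the supremum of
the chain is a guarantee. Zorn's Lemma applies. $\blacksquare $

\subsection{Rounding}

\head{Lemma 3.2} \textit{Let $B_{1},\ldots ,B_{n}\subset \R^{K}$ satisfy
$\sum_{\ell <K}(b_{\ell }-b_{\ell }^{\prime })_{+}\leq 1$ whenever $b,b^{\prime}$
are in the same $B_{i}$. For each $x\in \sum_{i}\conv B_{i}$ there are
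$b_{i}\in B_{i}$ such that}
\begin{equation*}
\sum_{i}b_{i}\leq x+(1,\ldots ,1,0).
\end{equation*}

\head{Proof} Write $x$ as the sum of the means of $n$ lotteries with finite
supports $S_{i}\subseteq B_{i}$, and start with $J=[K-1]$. One round goes as
follows. Consider the polytope of profiles of lotteries $\lambda _{i}$ on
$S_{i}$ whose total mean agrees with $x$ on the coordinates in $J$. Choose a
vertex minimising coordinate $K$ of the total mean, and replace each $S_{i}$ by
the support of $\lambda _{i}$. The previous profile is in the polytope, so
coordinate $K$ remains at most $x_{K}$. The polytope is defined by $n+|J|$
equations in non negative variables, therefore
$\sum_{i}(|S_{i}|-1)\leq |J|$.

Let $y_{i}$ be the mean of $\lambda _{i}$. By convexity, each $b\in S_{i}$
satisfies $\sum_{\ell \in J}(b_{\ell }-y_{i\ell })_{+}\leq 1-\lambda _{i}(b)$.
Hence
\begin{equation*}
\sum_{\ell \in J}\Big(\sum_{i}\max_{b\in S_{i}}b_{\ell }-x_{\ell }\Big)\leq
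\sum_{i}\sum_{b\in S_{i}}\sum_{\ell \in J}(b_{\ell }-y_{i\ell })_{+}\leq
\sum_{i}(|S_{i}|-1)\leq |J|.
\end{equation*}
If $J$ is not empty, some $\ell \in J$ thus has
$\sum_{i}\max_{b\in S_{i}}b_{\ell }\leq x_{\ell }+1$. This remains true when the
supports shrink. Remove $\ell $ from $J$ and begin a new round. In the round
where $J$ is empty each $S_{i}$ becomes a singleton $\{b_{i}\}$, and we are
done. $\blacksquare $

\section{Competitive prices without convexity}

Let $\Delta $ be the simplex of prices $p\geq 0$ with $p\cdot \one =1$, and
$\Delta ^{\circ }$ its strictly positive part. A \textit{demand} is an upper
hemicontinuous correspondence from $\Delta ^{\circ }$ to $\R^{K}$ with non empty
compact values, uniformly bounded below. The supply is chosen in a non empty
compact convex set $\Omega \subset \R^{K}$, and
$h(p)=\max_{y\in \Omega }p\cdot y$.

\head{Theorem 4.1} \textit{Fix demands $D_{1},\ldots ,D_{n}$, a continuous
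function $m>0$ on $\Delta $, and a number $c$. Suppose that for all $p$ and all
$z_{i},z_{i}^{\prime }\in D_{i}(p)$}
\begin{equation}
p\cdot (z_{i}-z_{i}^{\prime })_{+}\leq m(p)\quad \text{\textit{for each }}i,
\qquad \sum_{i}p\cdot z_{i}+c\,m(p)\leq h(p).  \label{hyp}
\end{equation}

\noindent $i)$ \textit{If $c>K-1$ there exist $p\in \Delta ^{\circ }$,
$z_{i}\in D_{i}(p)$ and $y\in \Omega $ with $\sum_{i}z_{i}\leq y$.}

\noindent $ii)$ \textit{If the demands are defined, with the same properties, on
all of $\Delta $, this holds for $c=K-1$ and some $p\in \Delta $.}\medskip

In words: if no individual jump is worth more than $m(p)$, then a slack of $K-1$
such jumps in the \textit{value} of the supply is enough to meet demand
\textit{good by good}.

\head{Proof} \textit{Statement }$i)$ Set $\varepsilon =c-(K-1)$ and define the
demand of the phantoms by
\begin{equation*}
\varphi (p)=m(p)\Big(\frac{1}{p_{1}},\ldots ,\frac{1}{p_{K-1}},
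\frac{\varepsilon }{p_{K}}\Big).
\end{equation*}
Its value is $c\,m(p)$. Let $\Omega (p)=\{y\in \Omega :p\cdot y=h(p)\}$ and
$\zeta (p)=\sum_{i}\conv D_{i}(p)+\varphi (p)-\Omega (p)$. This correspondence
is upper hemicontinuous on $\Delta ^{\circ }$ with non empty compact convex
values. By (\ref{hyp}), $p\cdot \xi \leq 0$ for all $\xi \in \zeta (p)$.

For $0<\delta <\frac{1}{K}$ let
$\Delta _{\delta }=\{p\in \Delta :p\geq \delta \one \}$. Apply Kakutani's
theorem to
$(p,\xi )\mapsto (\arg \max_{q\in \Delta _{\delta }}q\cdot \xi )\times \zeta (p)$
on the product of $\Delta _{\delta }$ and a large ball. We get
$p\in \Delta _{\delta }$, $x\in \sum_{i}\conv D_{i}(p)$ and $y\in \Omega $ such
that $\xi =x+\varphi (p)-y$ satisfies
\begin{equation*}
q\cdot \xi \leq p\cdot \xi \leq 0\text{ for all }q\in \Delta _{\delta }.
\end{equation*}
The choice $q=\frac{1}{K}\one $ gives
$\one \cdot \varphi (p)\leq \one \cdot (y-x)$, which is bounded above
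independently of $\delta $. As $m$ is bounded away from zero, all prices are
above some $\delta _{0}>0$ independent of $\delta $. Take $\delta <\delta _{0}$.
Then $p$ maximises $q\cdot \xi $ in the relative interior of
$\Delta _{\delta }$, so all coordinates of $\xi $ equal $p\cdot \xi $. Therefore
$x+\varphi (p)\leq y$.

Now rescale coordinate $\ell $ by $p_{\ell }/m(p)$. By (\ref{hyp}) the rescaled
sets $D_{i}(p)$ meet the assumption of Lemma 3.2. In the original units we
obtain $z_{i}\in D_{i}(p)$ with
\begin{equation*}
\sum_{i}z_{i}\leq x+m(p)\Big(\frac{1}{p_{1}},\ldots ,\frac{1}{p_{K-1}},0\Big)
\leq x+\varphi (p)\leq y.
\end{equation*}

\noindent \textit{Statement }$ii)$ Apply $i)$ with $c=K-1+\varepsilon $ and the
supply set $\Omega +\varepsilon (\max m)\one $. The graphs of the $D_{i}$ are
compact, so we can take a limit along a sequence $\varepsilon \rightarrow 0$.
$\blacksquare $

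\subsection{Exchange economies}

Agent $i$ owns $e_{i}\in \R_{+}^{K}$, with $\sum_{i}e_{i}\gg 0$, and her demand
$D_{i}(p)$ lies in the budget set $\{z\geq 0:p\cdot z\leq p\cdot e_{i}\}$.
Maximising any continuous utility on $\R_{+}^{K}$ produces such a demand, but
statement $i)$ below needs no preferences at all.

\head{Theorem 4.2} $i)$ \textit{For every $c>K-1$ there are a price $p\gg 0$,
bundles $z_{i}\in D_{i}(p)$ and a vector
$e^{\ast }\in \conv \{e_{1},\ldots ,e_{n}\}$ such that}
\begin{equation}
\sum_{i}z_{i}-\sum_{i}e_{i}\leq c\,e^{\ast }.  \label{exch}
\end{equation}

\noindent $ii)$ \textit{If the agents maximise continuous, strictly increasing
utilities, this holds with $c=K-1$.}

\noindent $iii)$ \textit{For all $n$ and $K$, statement $ii)$ is false with any
smaller constant.}

\head{Proof} For $i)$ use Theorem 4.1 with $m(p)=\max_{i}p\cdot e_{i}$ and
$\Omega =\sum_{i}e_{i}+c\conv \{e_{1},\ldots ,e_{n}\}$. Condition (\ref{hyp})
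follows from the budget constraints and $(z_{i}-z_{i}^{\prime })_{+}\leq z_{i}$.
Statement $ii)$ is a limit argument, given in Section 8.1. Statement $iii)$ is
Example 4.1. $\blacksquare $

\head{Corollary} \textit{Under the assumptions of $ii)$, some price and optimal
bundles satisfy}
\begin{equation}
\frac{1}{n}\Big\Vert \Big(\sum_{i}z_{i}-\sum_{i}e_{i}\Big)_{+}\Big\Vert _{1}\leq
\frac{K-1}{n}\max_{i}\Vert e_{i}\Vert _{1}.  \label{rate}
\end{equation}
\textit{If nobody owns more than the fraction $\alpha $ of any good, and all
incomes are divided by $1+(K-1)\alpha $, then at some price there are optimal
bundles that are exactly feasible.}\medskip

The first claim is immediate from (\ref{exch}). For the second, apply $ii)$ to
the endowments $e_{i}/(1+(K-1)\alpha )$. The left side of (\ref{rate}) is the
measure of disequilibrium used in \cite{AKR} and \cite{Ge}.

\subsection{Two examples}

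\head{Example 4.1} \textit{The constant $K-1$ is exact}

Set $N=n+K-1$, $s_{\ell }=N$ for $\ell <K$, and $s_{K}=N/n$, so that
$\sum_{\ell }1/s_{\ell }=1$. Everybody owns $\one $ and has the utility
$\sum_{\ell }(z_{\ell }/s_{\ell })^{2}$. By strict convexity an agent spends her
income $1$ on a single good, one that minimises $p_{\ell }s_{\ell }$. This
minimum is at most the weighted average
$\sum_{\ell }(1/s_{\ell })p_{\ell }s_{\ell }=1$, so she buys at least
$s_{\ell }$ units. If someone buys a good $\ell <K$, its demand is at least $N$.
Otherwise the demand for good $K$ is at least $N$. Either way some excess demand
is at least $K-1$.

\head{Example 4.2} \textit{The rate (\ref{rate}) is exact up to a factor 4}

Let $n\geq K/2$. The supply is $\frac{1}{2}$ for each good $\ell <K$ and
$n-\frac{K-1}{2}$ for good $K$. It is owned equally, so
$\Vert e_{i}\Vert _{1}=1$. With the utility $\sum_{\ell }z_{\ell }^{2}$ each
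agent buys at least one unit of a single good. If $t$ agents choose goods other
than $K$, the total positive excess demand is at least
$\frac{t}{2}+(\frac{K-1}{2}-t)_{+}\geq \frac{K-1}{4}$.

\section{The Unanimity guarantee for $K$ commodities}

\head{Theorem 5.1} $i)$ \textit{Let each of $n$ agents report an
$(n+K-1)$-partition of $\omega $. Then there is an allocation giving each agent
one of her own shares. For rational data it can be computed in time polynomial
in the size of the input.}

\noindent $ii)$ \textit{For $n\geq 2$, $\una_{N}$ is a guarantee if and only if
$N\geq n+K-1$.}

\head{Proof} Set $m(p)=p\cdot \omega /(n+K-1)$ and $\Omega =\{\omega \}$. Let
$D_{i}(p)$ consist of the shares of agent $i$ that cost at most $m(p)$. It
contains her cheapest share and has a closed graph, and (\ref{hyp}) holds with
$c=K-1$. Theorem 4.1 $ii)$ gives the allocation. The algorithm is in Section
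8.2. Statement $ii)$ follows from $i)$, Lemma 2.1 and Lemma 3.1 $i)$.
$\blacksquare $

\head{Corollary} \textit{Some tight guarantee $g$ satisfies
$\una_{n+K-1}\leq g\leq \una_{n}$. Moreover, if $n\geq K$, any $n-K+1$ agents
named in advance can simultaneously receive their full Unanimity utility
$\una_{n}$.}\medskip

The first claim uses Lemma 3.1. The second is statement $i)$ for $n-K+1$ agents;
this way of reading ordinal guarantees comes from \cite{HS}. Statement $i)$ does
not mention utilities. It therefore applies to indivisible goods of $K$ types,
and to non monotone preferences when the leftover can be discarded.

To compare with familiar guarantees take $\omega =\one $ and $n,K\geq 2$. For
the utility $\max_{\ell }z_{\ell }$, equal split is worth $\frac{1}{n}$, whereas
$\una_{n+K-1}$ is about $\frac{K}{n}$ for large $n$. For the utility
$\min_{\ell }z_{\ell }$, the minMax guarantee (the best share of the worst
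partition) is $0$, whereas $\una_{n+K-1}=\frac{1}{n+K-1}$. Equal split does
slightly better for this second agent, so the new guarantee does not dominate
it. Its merit is to be within $K-1$ agents of the upper bound for \textit{all}
preferences at once.

\subsection{Implementing the guarantee by prices}

Without convexity, efficiency and no envy can be incompatible (\cite{Va}). They
can be reconciled at the cost of the phantoms' shares.

\head{Proposition 5.1} \textit{Let $N=n+K-1$ and $b(p)=p\cdot \omega /N$.}

\noindent $i)$ \textit{For any continuous utilities there are $p\in \Delta $ and
an allocation in which each $z_{i}$ maximises $u_{i}$ on
$\{z\in [0,\omega ]:p\cdot z\leq b(p)\}$. This allocation is envy-free. It gives
everyone at least $\una_{N}$, and no coalition $S$ can make all its members
strictly better off with the resources $\frac{|S|}{N}\omega $.}

\noindent $ii)$ \textit{Let $\omega $ and all bundles and shares be integral,
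let utilities be arbitrary, and fix $0<\eta <1/\Vert \omega \Vert _{1}$. Then
$i)$ holds with personal budgets in $[b(p),(1+\eta )b(p)]$, and with
envy-freeness up to the removal of one unit.}

\head{Proof} in Section 8.3.\medskip

Statement $ii)$ is a version of Budish's approximate equilibrium in which no
good is oversubscribed.

\head{Remark 5.1} The common property can be a technology, that is, a compact
convex set $\Omega \subset \R_{+}^{K}$ of producible bundles containing a
strictly positive one. Let each agent cut into $n+K-1$ shares a bundle of
$\Omega $ that she chooses. With $m(p)=h(p)/(n+K-1)$, the proof of Theorem 5.1
shows that a single bundle of $\Omega $ covers one share of each agent.

\subsection{Dividing bads}

Now all of $\omega $ must be assigned, and $u_{i}\in \mathcal{U}$ is a
disutility. The Unanimity disutility for $N$ agents is
$\min \max_{j}u_{i}(a^{j})$ over $N$-partitions.

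\head{Proposition 5.2} \textit{If $n\geq K$, the bads can be divided so that
nobody exceeds her Unanimity disutility for $n-K+1$ agents. If $K\geq 2$ and
$n\geq 2K-2$, this fails for $n-K+2$ agents.}

\head{Proof} in Section 8.4.

\section{A cake with non additive utilities}

Lemma 2.1 shows that the number of phantoms must grow with the complexity of
preferences. It turns out that only the complexity of each agent taken alone
matters.

\head{Proposition 6.1} \textit{If each utility $u_{i}\in \mathcal{U}$ depends on
at most $k$ goods, which may vary with $i$, then some allocation gives every
agent at least $\una_{n+k}$, whatever $K$.}

\head{Proof} in Section 8.6. By Lemma 2.1 this is within one agent of the
optimum.\medskip

A \textit{cake} is a measurable space, shares are measurable sets, and
$\una_{N}$ is defined by measurable partitions. Here agents need not agree on
what the goods are.

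\head{Definition 6.1} \textit{A utility has $k$ regions if
$u(S)=F(\mu _{1}(S),\ldots ,\mu _{k}(S))$, where $F$ is continuous and weakly
increasing, and the $\mu _{j}$ are non atomic probability measures carried by
disjoint sets.}\medskip

Additive utilities have one region, and the model of Section 5 has $K$ regions
common to all agents. In general one agent may classify land by soil and another
by altitude, each valuing the plots inside a class in her own way.

We use the following theorem (\cite{DS}). Given finitely many non atomic finite
measures, the matrices of their values on the parts of a partition, over all
partitions with a fixed number of parts, form a compact convex set. In
particular the maximum defining $\una_{N}$ is attained.

\head{Theorem 6.1} \textit{If each of $n$ agents has a utility with at most $k$
regions, some partition of the cake gives every agent at least
$\una_{n+2k^{2}}$.}\medskip

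The idea is to represent each region by a unit vector, and each request by a
matrix. We write $X\preceq Y$ if $Y-X$ is positive semidefinite.

\head{Lemma 6.1} \textit{Let $k\geq 1$ be an integer and $N=n+2k^{2}$. Let
$\mathcal{X}_{1},\ldots ,\mathcal{X}_{n}$ be finite sets of real symmetric
positive semidefinite matrices of a common size. Suppose each
$\conv \mathcal{X}_{i}$ contains a matrix $B_{i}$ with
$B_{i}\preceq \frac{1}{N}I$ and $\tr B_{i}\leq \frac{k}{N}$. Then there are
$X_{i}\in \mathcal{X}_{i}$ with $\sum_{i}X_{i}\preceq I$.}

\head{Proof} in Section 8.5.

\head{Proof of Theorem 6.1} Let $\mu _{ij}$ be the measures of agent $i$, and
$N=n+2k^{2}$. We prove the following statement.

\smallskip \noindent $(\ast )$ \textit{Let $A_{i}$ be a finite list of non
negative vectors $a=(a_{j})$, whose average is at most $\frac{1}{N}$ in each
coordinate. Then there are $a_{i}\in A_{i}$ and a partition $(S_{i})$ with
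$\mu _{ij}(S_{i})\geq a_{ij}$ for all $i,j$.}\smallskip

The theorem follows by listing in $A_{i}$ the vectors $(\mu _{ij}(S))_{j}$ for
the shares $S$ of a best $N$-partition of agent $i$.

Let $\nu =\sum_{ij}\mu _{ij}$, let $f_{ij}$ be the density of $\mu _{ij}$ with
respect to $\nu $, and set $v_{ij}=\sqrt{f_{ij}}\in L^{2}(\nu )$. For each $i$
the vectors $v_{ij}$ are orthonormal, because her regions are disjoint. To
$a\in A_{i}$ associate the operator $\sum_{j}a_{j}v_{ij}v_{ij}^{\top }$ on the
finite dimensional span of all the $v_{ij}$. The average of these operators has
rank at most $k$ and eigenvalues at most $\frac{1}{N}$. By Lemma 6.1 there are
$a_{i}\in A_{i}$ such that
\begin{equation}
\sum_{ij}a_{ij}\langle v_{ij},w\rangle ^{2}\leq \Vert w\Vert ^{2}  \label{bessel}
\end{equation}
for all $w$ in the span, hence by projection for all $w\in L^{2}(\nu )$.

Consider the vectors $(\mu _{ij}(T_{ij}))_{ij}$, where $(T_{ij})$ is a partition
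with one part for each pair $ij$. They form a compact convex set. Suppose none
of them is above $(a_{ij})$. Separation gives weights $\alpha _{ij}\geq 0$ with
\begin{equation*}
\sum_{ij}\alpha _{ij}a_{ij}>\max_{(T_{ij})}\sum_{ij}\alpha _{ij}\mu
_{ij}(T_{ij})=\int \max_{ij}\alpha _{ij}f_{ij}\,d\nu .
\end{equation*}
Take $w=(\max_{ij}\alpha _{ij}f_{ij})^{1/2}$. The right side is
$\Vert w\Vert ^{2}$. Since $w\geq \sqrt{\alpha _{ij}}\,v_{ij}$ pointwise, we
have $\langle v_{ij},w\rangle ^{2}\geq \alpha _{ij}$, contradicting
(\ref{bessel}). So some partition has $\mu _{ij}(T_{ij})\geq a_{ij}$ for all
$ij$, and we set $S_{i}=\bigcup_{j}T_{ij}$. $\blacksquare $

\head{Corollary} \textit{Fix $k$, and allow the $k$ measures of Definition 6.1
to overlap. Then $\una_{N}$ is a guarantee for some $N=n+o(n)$ depending only on
$n$ and $k$.}

\head{Proof} in Section 8.7.

\section{Some open questions}

\head{Q1} \textit{A formula for a tight guarantee.} The Corollary to Theorem 5.1
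locates a tight guarantee between $\una_{n+K-1}$ and $\una_{n}$, by Zorn's
Lemma. We have no closed form for one, even with two goods.

\head{Q2} \textit{The exact number of phantoms for a cake.} With $k$ personal
regions it lies between $k-1$ and $2k^{2}$. For $k=1$ the classical proportional
division theorem shows that it is $0$. Is it always $k-1$?

\head{Q3} \textit{Overlapping measures.} In the Corollary to Theorem 6.1, how
fast must $N-n$ grow with $n$, if at all?

\section{Appendix: missing proofs}

\subsection{Statement $ii)$ in Theorem 4.2}

Apply statement $i)$ along a sequence $c^{t}\downarrow K-1$. By (\ref{exch}) the
bundles are bounded. Along a subsequence, $p^{t}$, $z_{i}^{t}$ and
$e^{\ast t}$ converge to $p\in \Delta $, $z_{i}$ and $e^{\ast }$, and
(\ref{exch}) holds in the limit with $c=K-1$.

Some agent $i$ has $p\cdot e_{i}>0$. If $p\cdot y<p\cdot e_{i}$, she can afford
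$y$ at $p^{t}$ for large $t$, so $u_{i}(y)\leq u_{i}(z_{i})$. By scaling $y$ and
continuity, the same holds if $p\cdot y=p\cdot e_{i}$. Thus $z_{i}$ is optimal
in her budget set at $p$. As $u_{i}$ is strictly increasing, no price is zero.
Upper hemicontinuity at $p$ now gives $z_{j}\in D_{j}(p)$ for all $j$.
$\blacksquare $

\subsection{The algorithm in Theorem 5.1}

Normalise $\omega =\one $, set $N=n+K-1$, and let $A_{i}$ be the set of shares
of agent $i$. For $K=1$ choose the smallest shares. For $K\geq 2$ let
$p^{\ast }$ maximise the concave function
\begin{equation*}
f(p)=\sum_{i}\min_{a\in A_{i}}p\cdot a+\sum_{\ell <K}\ln p_{\ell }
\end{equation*}
on the simplex $N\Delta $. There a cheapest share costs at most $1$. By
optimality, $p^{\ast }$ maximises $p\cdot y$ on $N\Delta $ for some
supergradient
$y=x^{\ast }+(1/p_{1}^{\ast },\ldots ,1/p_{K-1}^{\ast },0)$, where $x^{\ast }$
is a sum of convex combinations of cheapest shares, one for each agent. Hence
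$N\max_{\ell }y_{\ell }=p^{\ast }\cdot y\leq n+K-1$, that is,
\begin{equation}
x_{\ell }^{\ast }+1/p_{\ell }^{\ast }\leq 1\text{ for }\ell <K,\qquad
x_{K}^{\ast }\leq 1.  \label{kkt}
\end{equation}

So $p^{\ast }$ is in the simplex
$T=\{p\in N\Delta :p_{\ell }\geq 1\text{ for }\ell <K\}$. In the coordinates
$p_{1},\ldots ,p_{K-1}$, the function $f$ has a polynomial Lipschitz constant on
$T$ and is strongly concave with modulus $N^{-2}$. The ellipsoid method
(\cite{GLS}) therefore finds a rational $p\in T$ with
$\Vert p-p^{\ast }\Vert _{\infty }\leq \eta $, in time polynomial in the input
size and $\ln (1/\eta )$. Take $\eta =1/((K+2)Q)$, where $Q$ is a common
denominator of the data.

Keep the shares with $p\cdot a\leq 1+K\eta $. They include the cheapest shares
at $p^{\ast }$. By linear programming find $x$ in the sum of the convex hulls of
the kept shares such that $x_{\ell }+1/p_{\ell }\leq 1+\eta $ for $\ell <K$ and
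$x_{K}\leq 1$. By (\ref{kkt}), $x^{\ast }$ is one solution. Rescale coordinate
$\ell <K$ by $p_{\ell }/(1+K\eta )$ and apply Lemma 3.2, whose proof solves $K$
linear programs of polynomial size. The selected shares use at most $1$ of good
$K$, and at most
\begin{equation*}
x_{\ell }+(1+K\eta )/p_{\ell }\leq 1+(K+1)\eta <1+1/Q
\end{equation*}
of good $\ell <K$. These totals are multiples of $1/Q$, so they are at most $1$.
$\blacksquare $

\subsection{Proposition 5.1}

\textit{Statement }$i)$ Since $b>0$ on $\Delta $, the budget correspondence is
continuous, and the demands are upper hemicontinuous by Berge's theorem. Apply
Theorem 4.1 $ii)$ with $m=b$ and $\Omega =\{\omega \}$. All agents choose in the
same set, so there is no envy. Every $N$-partition has a share costing at most
$b(p)$, so $u_{i}(z_{i})\geq \una_{N}(u_{i})$. A strictly better bundle costs
more than $b(p)$, so improving all members of $S$ costs more than
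$\frac{|S|}{N}p\cdot \omega $.\smallskip

\noindent \textit{Statement }$ii)$ Let $Z$ be the finite set of integral bundles
in $[0,\omega ]$. The budgets in $[b(p),(1+\eta )b(p)]$ at which $z\in Z$ is
optimal for $i$ form an interval of length
\begin{equation*}
L_{iz}(p)=\Big(\min \big\{(1+\eta )b(p),\min_{y:\,u_{i}(y)>u_{i}(z)}p\cdot
y\big\}-\max \{b(p),p\cdot z\}\Big)_{+},
\end{equation*}
where an empty minimum is $+\infty $. These lengths are continuous in $p$, and
their sum over $z$ is at least $\eta b(p)$. So
$D_{i}(p)=\{z:L_{iz}(p)\geq \eta b(p)/|Z|\}$ is non empty and has a closed
graph. Each of its bundles is optimal at some admissible budget.

Theorem 4.1 $ii)$ with $m=(1+\eta )b$ and $\Omega =\{(1+\eta )\omega \}$ gives
$\sum_{i}z_{i}\leq (1+\eta )\omega $, hence $\sum_{i}z_{i}\leq \omega $ by
integrality. Removing the most expensive unit from a non empty $z_{j}$ leaves a
bundle costing at most $(1-1/\Vert \omega \Vert _{1})(1+\eta )b(p)\leq b(p)$,
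which nobody envies. All budgets are at least $b(p)$, so the other two
properties follow as in $i)$. $\blacksquare $

\subsection{Proposition 5.2}

Set $N=n-K+1$ and $m(p)=p\cdot \omega /N$. Let $A_{i}$ be the shares of a best
$N$-partition of agent $i$, and
\begin{equation*}
D_{i}(p)=\{-ta:a\in A_{i},\ 0\leq t\leq 1,\ t\,p\cdot a=m(p)\}.
\end{equation*}
This set is non empty, because the most expensive share costs at least $m(p)$,
and its graph over $\Delta $ is compact. For $z,z^{\prime }\in D_{i}(p)$ we have
$(z-z^{\prime })_{+}\leq -z^{\prime }$, a vector of value $m(p)$. Also
$-n\,m(p)+(K-1)m(p)=-p\cdot \omega $. So (\ref{hyp}) holds with
$\Omega =\{-\omega \}$ and $c=K-1$. Theorem 4.1 $ii)$ gives $a_{i}\in A_{i}$
with $\sum_{i}a_{i}\geq \omega $. Trimming these shares divides $\omega $
exactly and raises nobody's disutility.

For the second claim let $\omega =\one $ and $M=n-K+2\geq K$. Take $M-1$ agents
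whose disutility is the largest coordinate of their bundle, and $K-1$ agents
whose disutility is the second largest. Their Unanimity disutilities for $M$
agents are $\frac{1}{M}$ and $0$. Each agent of the second group accepts only
one kind of bad. So some bad falls entirely on the first group, which absorbs at
most $\frac{M-1}{M}$ of it. $\blacksquare $

\subsection{Lemma 6.1}

Adding zero rows and columns, we assume that the matrices have size at least
$k$. Throughout, $\Vert \cdot \Vert $ is the Frobenius norm and
$\Var Y=\E\Vert Y-\E Y\Vert ^{2}$.

\head{Step 1} \textit{Prices.} This step uses only $N>n$. Choose $M$ maximising
$\det (I-M)$ over the matrices $M\in \sum_{i}\conv \mathcal{X}_{i}$ with
$M\preceq I$. Since $\sum_{i}B_{i}\preceq \frac{n}{N}I$, the maximum is
positive. Set $P=(I-M)^{-1}$, with eigenvalues
$p_{1}\geq p_{2}\geq \cdots \geq 1$, and work in an orthonormal eigenbasis of
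$P$. Define
\begin{equation*}
\tau =\frac{1}{N}\sum_{\ell \leq k}p_{\ell },\qquad
\beta =\sum_{\ell >k}(p_{\ell }-1)\geq 0.
\end{equation*}
The diagonal entries of $NB_{i}$ are in $[0,1]$ and sum to at most $k$.
Therefore $\tr (PB_{i})\leq \tau $.

Write $M=\sum_{i}\E^{\ast }X_{i}$ for lotteries $\lambda _{i}^{\ast }$ on
$\mathcal{X}_{i}$. The first order condition for $\ln \det (I-M)$ says that $M$
minimises $\tr (P\,\cdot )$ on $\sum_{i}\conv \mathcal{X}_{i}$. So each $X$ in
the support of $\lambda _{i}^{\ast }$ minimises it on $\conv \mathcal{X}_{i}$,
and $\tr (PX)\leq \tau $. From now on we keep only these matrices. As $PM=P-I$
we get $N\tau -k+\beta =\tr (PM)\leq n\tau $, or
\begin{equation}
(N-n)\tau +\beta \leq k.  \label{budget}
\end{equation}

\head{Step 2} \textit{Splitting the matrices.} To each kept $X$ associate
$Y=P^{1/2}XP^{1/2}$. Then $Y\succeq 0$, $\tr Y\leq \tau $ and
$\sum_{i}\E^{\ast }Y_{i}=P-I$. It is enough to find a selection with
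\begin{equation}
\Big\Vert \sum_{i}Y_{i}-(P-I)\Big\Vert \leq 1,  \label{goal}
\end{equation}
because this implies $\sum_{i}Y_{i}\preceq P$, which is
$\sum_{i}X_{i}\preceq I$.

Write $Y=T+R$, where $T$ agrees with $Y$ on the upper left $k\times k$ block and
vanishes elsewhere. The two parts are orthogonal. From
$Y_{\ell \ell ^{\prime }}^{2}\leq Y_{\ell \ell }Y_{\ell ^{\prime }\ell ^{\prime }}$
we get $\Vert T\Vert \leq \tau $ and
$\Vert R\Vert ^{2}\leq 2\tau \sum_{\ell >k}Y_{\ell \ell }$. Hence
$\sum_{i}\E^{\ast }\Vert R_{i}\Vert ^{2}\leq 2\tau \beta $.

\head{Step 3} \textit{Few agents need a lottery.} Let $\Lambda $ be the polytope
of profiles $\lambda $ of lotteries on the kept matrices such that
$\sum_{i}\E^{\lambda }T_{i}=\sum_{i}\E^{\ast }T_{i}$. Minimise on $\Lambda $ the
function
\begin{equation*}
\Phi (\lambda )=\Big\Vert \sum_{i}(\E^{\lambda }R_{i}-\E^{\ast }R_{i})\Big\Vert
^{2}+2\sum_{i}\Var ^{\lambda }R_{i},
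\end{equation*}
and among the minimisers take $\lambda $ with the smallest total support. By
Step 2, $\Phi (\lambda )\leq \Phi (\lambda ^{\ast })\leq 4\tau \beta $. Let $G$
be the set of agents whose lottery $\lambda _{i}$ is not degenerate. We claim
that $|G|\leq k(k+1)$.

For $i\in G$ pick two matrices in the support of $\lambda _{i}$, and let $t_{i}$
and $r_{i}$ be the differences of their $T$ parts and of their $R$ parts. The
space $L=\{\theta \in \R^{G}:\sum_{i}\theta _{i}t_{i}=0\}$ has dimension at
least $|G|-\frac{1}{2}k(k+1)$. Fix $\theta \neq 0$ in $L$ and move the mass
$s\theta _{i}$ between the two matrices of each $i\in G$. This traces a segment
of $\Lambda $ with $\lambda $ in its interior, and both its endpoints have a
smaller support. On this segment $\Phi $ is a polynomial in $s$ of degree at
most two. If it were concave, an endpoint would be a minimiser too. So the
coefficient of $s^{2}$ is positive:
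\begin{equation}
\Big\Vert \sum_{i\in G}\theta _{i}r_{i}\Big\Vert ^{2}>2\sum_{i\in G}\theta
_{i}^{2}\Vert r_{i}\Vert ^{2}.  \label{second}
\end{equation}

Let $\Gamma $ be the Gram matrix of the $r_{i}/\Vert r_{i}\Vert $, read as $0$
when $r_{i}=0$. It is positive semidefinite with trace at most $|G|$. By
(\ref{second}) the map $\theta \mapsto \xi =(\theta _{i}\Vert r_{i}\Vert )_{i}$
is injective on $L$, and $\xi ^{\top }\Gamma \xi \geq 2\xi ^{\top }\xi $ on its
image. Therefore $2\dim L\leq \tr \Gamma \leq |G|$, which proves the claim.

\head{Step 4} \textit{Drawing lots.} Draw the $Y_{i}$ independently according to
$\lambda $. The $T$ part of their sum is unbiased, so
\begin{align*}
\E\Big\Vert \sum_{i}Y_{i}-(P-I)\Big\Vert ^{2}
&=\Big\Vert \sum_{i}(\E^{\lambda }R_{i}-\E^{\ast }R_{i})\Big\Vert ^{2}
+\sum_{i}\Var ^{\lambda }R_{i}+\sum_{i\in G}\Var ^{\lambda }T_{i} \\
&\leq 4\tau \beta +k(k+1)\tau ^{2}.
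\end{align*}
Inequality (\ref{budget}) reads $2k^{2}\tau +\beta \leq k$. It gives
$4\tau \beta \leq (2k^{2}\tau +\beta )^{2}/(2k^{2})\leq \frac{1}{2}$. It also
gives $\tau \leq \frac{1}{2k}$, so that $k(k+1)\tau ^{2}\leq \frac{1}{2}$. Some
realisation thus satisfies (\ref{goal}). $\blacksquare $

\subsection{Proposition 6.1}

Normalise $\omega =\one $ and set $N=n+k$. Take a best $N$-partition of each
agent, delete from its shares the goods she ignores, and view the shares as
diagonal matrices. Their average $B_{i}$ satisfies $B_{i}\preceq \frac{1}{N}I$
and $\tr B_{i}\leq \frac{k}{N}$.

Step 1 of Section 8.5 applies, and (\ref{budget}) gives $\tau \leq 1$. In the
original coordinates it provides a vector $x\ll \one $ and prices
$p_{\ell }=1/(1-x_{\ell })$. The vector $x$ is a sum of convex combinations of
shares, one combination for each agent, and all shares used cost at most $1$.
Apply Lemma 3.2 in $\R^{K+1}$ to the vectors
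$(p_{1}a_{1},\ldots ,p_{K}a_{K},0)$. The selected shares use at most
$x_{\ell }+1/p_{\ell }=1$ of each good $\ell $. $\blacksquare $

\subsection{Corollary to Theorem 6.1}

Fix $0<\delta <1$ and one agent. Let $\mu =\frac{1}{k}\sum_{j}\mu _{j}$, let
$\theta _{j}\in [0,k]$ be the density of $\mu _{j}$ with respect to $\mu $, and
set $\theta _{j}^{-}=\delta \lfloor \theta _{j}/\delta \rfloor $. Her new
regions are the level sets $C$ of $(\theta _{j}^{-})_{j}$ with $\mu (C)>0$, each
with the measure $\mu (\cdot \,|\,C)$. There are at most
$q=(\lfloor k/\delta \rfloor +1)^{k}$ of them.

To a share $S$ associate the request
$a_{C}=\mu (S\,|\,C)+\frac{\delta }{1-\delta }\mu (S)$. If a set $T$ satisfies
$\mu (T\,|\,C)\geq a_{C}$ for all $C$, then for each $j$
\begin{equation*}
\mu _{j}(T)\geq \int_{T}\theta _{j}^{-}d\mu \geq \int_{S}\theta _{j}^{-}d\mu
+\frac{\delta \mu (S)}{1-\delta }\int \theta _{j}^{-}d\mu \geq \mu
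_{j}(S)-\delta \mu (S)+\delta \mu (S).
\end{equation*}
So $T$ is at least as good as $S$. Over an $N$-partition the requests average to
$\frac{1}{(1-\delta )N}$ in each region. By statement $(\ast )$, $\una_{N}$ is a
guarantee as soon as $(1-\delta )N\geq n+2q^{2}$. Since $\delta $ is arbitrary,
the Corollary follows. $\blacksquare $

\end{document}
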